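# A short proof of Matsumoto's theorem on non-taut rational double points and the height of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the height of a K3 surface determines the isomorphism class of each of its non-taut rational double points, given the Dynkin type. We prove this directly from the definition of the height. The singular point supplies a coordinate on the formal Brauer group, and in this coordinate the leading term of multiplication by $p$ comes from a single multinomial coefficient.

## 1. Statement and background

Let $k$ be an algebraically closed field of characteristic $p>0$. An *RDP K3 surface* is a proper surface $Y/k$ with only rational double points (RDPs) whose minimal resolution $X$ is a K3 surface. Its *height* is the height of the formal Brauer group $\widehat{\mathrm{Br}}$ of $X$.

The RDPs with Dynkin diagram $S$ form isomorphism classes $S^0,\dots,S^{r_{\max}}$ [Ar]. The following table lists the non-taut cases, those with $r_{\max}>0$, and defines a sequence $(r_1,\dots,r_l)$ for each. For $D_N$ we always put $m=\lfloor N/2\rfloor$.

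| $(p,S)$ | $r_{\max}$ | $(r_1,\dots,r_l)$ |
|---|---|---|
| $(2,D_N)$ | $m-1$ | the positive terms of $(m-1,\,m-2,\,m-4)$ |
| $(2,E_7)$ | $3$ | $(3,2,1)$ |
| $(2,E_8)$ | $4$ | $(4,3,2)$ |
| $(3,E_8)$ | $2$ | $(2,1)$ |
| $(2,E_6),(3,E_6),(3,E_7),(5,E_8)$ | $1$ | $(1)$ |

**Theorem A** (Matsumoto [Ma, Theorems 1.2 and 6.6]). *Let $Y$ be an RDP K3 surface of height $h$ with a point of type $S^r$.*

- *If $r>0$, then $h\le l$ and $r=r_h$.*
- *If $r=0$, then $h>l$.*

In particular, in characteristic $2$ there is no point of type $E_8^1$, and none of type $D_N^r$ with $r>0$ and $m-r\notin\{1,2,4\}$. In the taut cases $r=l=0$ and there is nothing to prove.

### Previous work

The only proof I know of is Matsumoto's. It starts from van der Geer and Katsura's characterization of the height by Frobenius on $H^2(W_n\mathcal O)$ [GK]. It then sets up $W_n$-valued local cohomology and its torsion submodules, and computes Frobenius on them by explicit Witt vector arithmetic, in separate cases [Ma, Propositions 4.5–4.7]. Excluding types such as $E_8^1$ and $D_8^1$ requires a second family of cohomology classes, which gives incompatible upper and lower bounds for $h$.

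Later work computes related local invariants. The Frobenius-power torsion in the Witt vector local cohomology of RDPs is determined in [LMM]. Their quasi-$F$-split heights, and variants of these, are determined in [KTY, TY]. Through Yobuko's theorem [Yo], the quasi-$F$-split height of a point bounds $h$ from below. That comparison does not give the upper bound in Theorem A.

### What is new

The contribution here is the proof. For $r>0$, Artin's equation for $S^r$ is a weighted homogeneous equation plus one monomial of higher weight. Write the excess weight as $q-1$. We show that, in a suitable coordinate on $\widehat{\mathrm{Br}}$,
$$[p](T)=cT^{q}+\cdots,\qquad c\ne0 .$$
Hence $p^h=q$. This identity gives both bounds on $h$ at once, and it excludes every type for which $q$ is not a power of $p$. For example, $E_8^1$ in characteristic $2$ has $q=14$.

The proof uses no Witt vector cohomology, no Witt addition formulas, and no result of [GK] or [Ma]. One weight count handles all types and characteristics.

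Some ideas are borrowed. From [Ma] come the socle class $z/xy$, its comparison with $H^2(Y,\mathcal O_Y)$ by Serre duality, and the use of the Picard number in the last step. Taking a Čech cocycle as a coordinate on an Artin–Mazur group, and using logarithms over a torsion-free ring, is Stienstra's method for complete intersections and double covers [St]. We apply it at a single point, so no global equation is needed. Identity (2) below is the classical ghost component identity.

### Results used

Besides Serre duality and basic sheaf cohomology, we use Artin's equations (recalled in §4) and two standard facts. All of these are also used in [Ma].

**(F1)** [AM, Chapter II, Corollaries 2.12 and 4.2]. On local Artinian $k$-algebras $R$ with residue field $k$, the functor
$$\widehat{\mathrm{Br}}(R)=\ker\big(H^2_{\text{ét}}(X_R,\mathbb G_m)\to H^2_{\text{ét}}(X,\mathbb G_m)\big)$$
is a smooth one-dimensional commutative formal group. As for any such group [Si, §IV.7], in any coordinate the series $[p](T)$ either is zero, and then $h=\infty$, or has order exactly $p^h$.

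**(F2)** [Il, Proposition II.5.12 and §II.7.2]. If $h<\infty$, the Picard number satisfies $\rho(X)\le 22-2h$.

## 2. A coordinate on the formal Brauer group

In §§2–3, $P$ is a point of an RDP K3 surface $Y$ with complete local ring
$$A=k[[x,y,z]]/(z^2-f),$$
where $f\in(x,y)\,\mathbb Z[x,y,z]$ has degree at most $1$ in $z$. Thus $A=k[[x,y]]\oplus k[[x,y]]z$. Let $\mathfrak m$ be its maximal ideal, write $A_x,A_y,A_{xy}$ for its localizations, and put
$$\varepsilon=\frac z{xy}.$$

**Lemma 1.** *For $(R,\mathfrak n)$ as in (F1), there are homomorphisms*
$$\gamma\colon 1+A_{xy}\otimes_k\mathfrak n\longrightarrow\widehat{\mathrm{Br}}(R),$$
*natural in $R$, with the following properties.*

1. *$\gamma$ kills $1+A_x\otimes\mathfrak n$ and $1+A_y\otimes\mathfrak n$.*
2. *The map $\phi\colon\mathfrak n\to\widehat{\mathrm{Br}}(R)$, $\phi(\tau)=\gamma(1-\tau\varepsilon)$, is bijective. That is, $\phi$ is a coordinate on $\widehat{\mathrm{Br}}$.*

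*Proof.* On any $k$-scheme, let $\mathcal G$ be the sheaf of multiplicative groups $1+\mathcal O\otimes_k\mathfrak n$. Since $(\mathcal O\otimes R)^\times=\mathcal O^\times\times\mathcal G$, we have $\widehat{\mathrm{Br}}(R)=H^2_{\text{ét}}(X,\mathcal G)$. Consider the pullback maps
$$H^*(Y,\mathcal G)\to H^*_{\text{ét}}(X,\mathcal G),\qquad H^*_P(Y,\mathcal G)\to H^*_{\mathfrak m}(\operatorname{Spec}A,\mathcal G).$$
With $\mathcal O$ in place of $\mathcal G$ they are isomorphisms, because RDPs are rational singularities and completion does not change local cohomology. The powers of $\mathfrak n$ give a finite filtration of $\mathcal G$ with quotients $\mathcal O\otimes\mathfrak n^i/\mathfrak n^{i+1}$. By the five lemma, both maps are therefore isomorphisms for $\mathcal G$.

The punctured spectrum $U$ of $A$ is the union of $\operatorname{Spec}A_x$ and $\operatorname{Spec}A_y$. Define $\gamma$ as the composite
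$$1+A_{xy}\otimes\mathfrak n\to H^1(U,\mathcal G)\to H^2_{\mathfrak m}(\operatorname{Spec}A,\mathcal G)\cong H^2_P(Y,\mathcal G)\to H^2(Y,\mathcal G)\cong\widehat{\mathrm{Br}}(R),$$
where the first arrow is the Mayer–Vietoris boundary map. That arrow kills the two subgroups in property 1.

Being natural in $R$, the map $\phi$ is given by a power series without constant term. For property 2 it suffices to show that the linear term is nonzero, that is, that $\phi\neq0$ for $R=k[\tau]/(\tau^2)$. For this $R$ we have $\mathcal G\cong\mathcal O$. So we must show that the class of $\varepsilon$ has nonzero image under
$$A_{xy}/(A_x+A_y)=H^2_{\mathfrak m}(A)\longrightarrow H^2(Y,\mathcal O_Y).\tag{1}$$

The classes killed by $x$ and $y$ have basis $1/xy,\ \varepsilon$. Multiplication by $z$ sends these to $\varepsilon$ and $0$ respectively. So the socle of $H^2_{\mathfrak m}(A)$ is $k\varepsilon$.

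The surface $Y$ is Cohen–Macaulay with $\omega_Y\cong\mathcal O_Y$. The map
$$\operatorname{Ext}^2_Y(k(P),\mathcal O_Y)\to\operatorname{Ext}^2_Y(\mathcal O_Y,\mathcal O_Y)=H^2(Y,\mathcal O_Y)$$
is Serre dual to the isomorphism $H^0(\mathcal O_Y)\to H^0(k(P))$, so it is nonzero. It factors through $H^2_P(Y,\mathcal O_Y)$, and in fact through the socle, since its source is killed by the maximal ideal of $P$. Hence (1) is nonzero on $\varepsilon$. ∎

From now on, $[p](T)$ denotes multiplication by $p$ in the coordinate $\phi$.

## 3. The leading term of $[p](T)$

Let $B=\mathbb Z[x,y,z]/(z^2-f)$. The ring $B_{xy}$ has a $\mathbb Z$-basis of *reduced* monomials $x^ay^bz^e$, with $a,b\in\mathbb Z$ and $e\in\{0,1\}$. Call such a monomial *polar* if $a<0$ and $b<0$.

For $\theta\in B_{xy}$, let $\operatorname{pol}(\theta)$ be the sum of its polar terms. The additive map $\operatorname{pol}$ vanishes on the subrings $B_x$ and $B_y$, and $\theta-\operatorname{pol}(\theta)\in B_x+B_y$.

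**Lemma 2.** *Let $n\ge1$ and $c$ be integers. Suppose that in $B_{xy}$*
$$\operatorname{pol}(\varepsilon^{pj})=0\quad(1\le j<n),\qquad \operatorname{pol}(\varepsilon^{pn})=nc\,\varepsilon .$$
*Then $[p](T)\equiv cT^{pn}\pmod{T^{pn+1}}$.*

*Proof.* In $B_{xy}[[t]]$ we can factor
$$1-t\varepsilon^p=\prod_{i\ge1}(1-\alpha_it^i)(1-\beta_it^i)(1-\delta_it^i)$$
with $\alpha_i\in B_x$, $\beta_i\in B_y$ and $\delta_i=\operatorname{pol}(\delta_i)$. Indeed, dividing by the factors of index less than $i$ leaves a series $1-\theta t^i+\cdots$, and we write $\theta=\alpha_i+\beta_i+\operatorname{pol}(\theta)$.

Apply $-t\frac{d}{dt}\log$ and compare coefficients of $t^j$:
$$\varepsilon^{pj}=\sum_{i\mid j}i\,\big(\alpha_i^{j/i}+\beta_i^{j/i}+\delta_i^{j/i}\big).\tag{2}$$
Powers of $\alpha_i$ and $\beta_i$ have no polar part. So if $\delta_i=0$ for all $i<j$, then $\operatorname{pol}(\varepsilon^{pj})=j\delta_j$. Since $B_{xy}$ is torsion-free, induction gives $\delta_1=\dots=\delta_{n-1}=0$ and $\delta_n=c\varepsilon$.

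Take $R=k[T]/(T^{pn+1})$ and map the factorization to $A_{xy}\otimes R$ by $t\mapsto T^p$. The factors with $i>n$ become $1$, and $\gamma$ kills the factors involving $\alpha_i$ or $\beta_i$. Therefore
$$\phi([p](T))=\gamma\big((1-T\varepsilon)^p\big)=\gamma(1-T^p\varepsilon^p)=\gamma(1-cT^{pn}\varepsilon)=\phi(cT^{pn}).$$
The lemma follows because $\phi$ is injective. ∎

## 4. Artin's equations

By [Ar], the complete local ring of a non-taut RDP of type $S^r$ is given by
$$z^2=u+v+g\quad(r>0),\qquad\qquad z^2=u+v\quad(r=0),$$
with the monomials $u,v,g$ in the two tables below. (Artin puts all terms on one side. For odd $p$, replace $z$ by $\sqrt{-1}\,z$.)

| $S$ | $u$ | $v$ | weights of $x,y,z$ |
|---|---|---|---|
| $D_{2m}$ | $x^2y$ | $xy^m$ | $2m-2,\ 2,\ 2m-1$ |
| $D_{2m+1}$ | $x^2y$ | $y^mz$ | $2m-1,\ 2,\ 2m$ |
| $E_6$ | $x^3$ | $y^2z$ if $p=2$; $y^4$ if $p=3$ | $4,\ 3,\ 6$ |
| $E_7$ | $x^3$ | $xy^3$ | $6,\ 4,\ 9$ |
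| $E_8$ | $x^3$ | $y^5$ | $10,\ 6,\ 15$ |

With these weights, $z^2$, $u$ and $v$ have the same weight, and $\varepsilon$ has weight $-1$. For $r>0$ define
$$q=q(S^r)=\operatorname{wt}(g)-\operatorname{wt}(z^2)+1 .$$
In every case $p$ divides $q$. Let $e\in\{0,1\}$ be the parity of $q$, and consider the multinomial expansion of
$$z^e(u+v+g)^{\lfloor q/2\rfloor}.$$
The fifth column below gives the term of this expansion that is linear in $g$ and is an integer multiple of $(xy)^{q-1}z$. There is only one such term, since $u$ and $v$ are multiplicatively independent. We write its coefficient as $(q/p)\,c$. **In every row, $c$ is an integer prime to $p$.**

| $p$ | $S^r$ | $g$ | $q$ | term | $c$ |
|---|---|---|---|---|---|
| $2$ | $D_N^{m-s}$, $1\le s\le m-1$ | $xy^sz$ | $2s$ | $s\,u^{s-1}g$ | $1$ |
| $2$ | $E_6^1,\ E_7^3,\ E_8^4$ | $xyz$ | $2$ | $g$ | $1$ |
| $2$ | $E_7^2,\ E_8^3$ | $y^3z$ | $4$ | $2\,ug$ | $1$ |
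| $2$ | $E_7^1$ | $x^2yz$ | $8$ | $12\,uv^2g$ | $3$ |
| $2$ | $E_8^2$ | $xy^2z$ | $8$ | $12\,u^2vg$ | $3$ |
| $2$ | $E_8^1$ | $xy^3z$ | $14$ | $105\,u^4v^2g$ | $15$ |
| $3$ | $E_6^1,\ E_7^1,\ E_8^2$ | $x^2y^2$ | $3$ | $zg$ | $1$ |
| $3$ | $E_8^1$ | $x^2y^3$ | $9$ | $12\,zu^2vg$ | $4$ |
| $5$ | $E_8^1$ | $xy^4$ | $5$ | $2\,zug$ | $2$ |

To treat $r>0$ and $r=0$ together, introduce a variable $\lambda$ and use the equation $z^2=u+v+\lambda g$ over $\mathbb Z[\lambda]$. Polar parts are defined as before, and they commute with setting $\lambda=1$ or $\lambda=0$.

**Lemma 3.** *For each type in the last table, with the equation $z^2=u+v+\lambda g$, we have*
$$\operatorname{pol}(\varepsilon^j)=0\quad(0<j<q,\ p\mid j),\qquad \operatorname{pol}(\varepsilon^q)=(q/p)\,c\,\lambda\,\varepsilon .$$

*Proof.* Let $\Gamma$ be the additive monoid generated by the weights of $x,y,z$. We first note that
$$\text{no }\sigma\in\Gamma\text{ with }\sigma<q\text{ satisfies }\sigma\equiv-1\pmod p.\tag{3}$$
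For $p=2$ and $S=D_N,E_6,E_7,E_8$, the least odd element of $\Gamma$ is $2m-1,\,3,\,9,\,15$ respectively, while $q\le 2m-2,\,2,\,8,\,14$. For odd $p$, the only elements of $\Gamma$ below $q$ are $0$ and, when $q=9$, also $6$. This proves (3).

Give $\lambda$ the weight $1-q$, so that the equation is homogeneous. A polar monomial $\mu$ is $\varepsilon$ divided by a monomial in $x,y,z$. Its weight is therefore $-1-\sigma$ with $\sigma\in\Gamma$, and $\sigma=0$ only for $\mu=\varepsilon$.

Let $0<j\le q$ with $p\mid j$, and suppose that $\lambda^d\mu$ occurs in $\operatorname{pol}(\varepsilon^j)$. Comparing weights gives
$$j-1=d(q-1)+\sigma .$$
By (3), $d\ne0$. Since $j\le q$, this forces $d=1$, $j=q$ and $\sigma=0$. Hence $\operatorname{pol}(\varepsilon^j)=0$ for $j<q$, and $\operatorname{pol}(\varepsilon^q)=C\lambda\varepsilon$ for some integer $C$.

The integer $C$ is the coefficient of $\lambda(xy)^{q-1}z$ in the reduced form of
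$$z^q=z^e(u+v+\lambda g)^{\lfloor q/2\rfloor}.$$
To find it, we may discard the terms divisible by $\lambda^2$ or by $y^q$. In the two cases where $v$ involves $z$, this discards every term containing $v$:

- For $E_6$ with $p=2$, we have $v=y^qz$.
- For $D_{2m+1}$, each of $u,v,g$ is divisible by $y$. A term containing $v$ is thus divisible by $y^{m+s-1}$, and $m+s-1\ge2s=q$.

In all cases $u$ does not involve $z$, and $z^eg$ has degree $1$ in $z$. So the remaining terms are already reduced, and $C$ is the multinomial coefficient $(q/p)\,c$ in the table. ∎

## 5. Proof of Theorem A

**Theorem B.** *Let $Y$ be an RDP K3 surface of height $h$ with a non-taut point of type $S^r$.*

- *If $r>0$, then $h$ is finite and $p^h=q(S^r)$.*
- *If $r=0$, then $p^h>q(S^1)$, where $h=\infty$ is allowed.*

*Proof.* If $r>0$, set $\lambda=1$ in Lemma 3 and apply Lemma 2 with $n=q/p$. This gives $[p](T)\equiv cT^q\pmod{T^{q+1}}$ with $c\neq0$ in $k$.

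If $r=0$, take Lemma 3 for the type $S^1$ and set $\lambda=0$. Lemma 2 then gives $[p](T)\equiv0\pmod{T^{q(S^1)+1}}$.

In both cases the claim follows from (F1). ∎

*Proof of Theorem A.* The last table shows that $q(S^r)$ decreases as $r$ increases, and that
$$q(S^{r_i})=p^i\qquad(1\le i\le l).$$

If $r=0$, Theorem B gives $p^h>q(S^1)\ge q(S^{r_l})=p^l$. So $h>l$.

If $r>0$, Theorem B gives $q(S^r)=p^h$. Apart from the types $S^{r_i}$, the only types for which $q$ is a power of $p$ are the $D_N^{m-s}$ with $s\ge8$ a power of $2$. Such a point would have $N\ge18$ and $4\le h<\infty$. Its $N$ exceptional curves are linearly independent in the Néron–Severi group of $X$, so (F2) would give
$$18\le N\le\rho(X)\le22-2h\le14,$$
a contradiction. Hence $r=r_i$ for some $i\le l$, and $p^i=q(S^r)=p^h$ gives $i=h$. ∎
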